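# Sex-oriented stable matchings on a lattice: the law of the energy with short-range information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the lattice version of the Stable Marriage Problem, each of N men and N women knows only the nearest D = αN possible partners. A mean-field argument predicts that the proposers' energy is (log N + 0.5772)/α. We prove this formula in every dimension K, down to D = N^{1/(K+1)} times a power of log N, and we find the whole limit distribution. We also show that, for N^{1/2} polylog N ≤ D = o(N), the energy varies across the lattice as a Gaussian free field, an effect that mean-field theory does not contain.

---

Real agents explore a small part of their market, and usually the part that lies near them. Most solvable models of costly information replace this neighbourhood by a random sample of the population. The replacement is not obviously harmless, since neighbours compete for the same opportunities and a local imbalance can only spread through a chain of local moves. The Stable Marriage Problem is simple enough for the question to be studied rigorously.

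In this problem N men and N women rank the opposite sex by independent uniform permutations. A matching is *stable* if no man and woman prefer each other to their present situations. An agent's energy is the rank of his or her partner, or N+1 if single. We write h(m) for the energy of man m, and ε_h and ε_f for the energies per man and per woman.

In the man-oriented Gale–Shapley algorithm [1], free men propose down their lists and each woman keeps her best offer. The outcome is stable and does not depend on the order in which free men move [2]. With complete lists, every proposal is essentially a uniform draw, and the algorithm stops when all women have been drawn. This comparison with the coupon collector, due to Wilson [3] and Knuth [4], gives ε_h ≈ log N + 0.5772. The women obtain ε_f ≈ N/log N [5,6].

Incomplete lists have been analysed rigorously when acquaintances are chosen at random. Kanoria, Min and Qian [7] showed that the market changes character when the number of acquaintances is of order log²N. Potukuchi and Singh [8] proved that (1+o(1)) log²N is the threshold for everybody to marry; see also Pittel [9]. These models have no geometry.

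Caldarelli, Capocci and Laureti [10] placed the agents on a lattice and let them know only partners within a distance d. Neglecting correlations between the holes in the lists, they obtained
$$\epsilon_h=\frac1\alpha(\log N+0.5772),\tag{1}$$
where α is the known fraction of the population. They also obtained a relation that reduces to ε_h ε_f = N/α when ε_f ≪ N. Both were checked by simulation and are reviewed in [11]. We know of no proof, even for fixed α < 1. The difficulty is that the algorithm itself decides where the next proposal comes from, so different regions need not be explored at the same rate.

We use periodic boundary conditions. Each site of $V=(\mathbb Z/L\mathbb Z)^K$ holds one man and one woman, both named after the site, and $N=L^K$. A man and a woman are *acquainted* if their Euclidean distance is at most $d<L/2$. Everyone has $D=\alpha N\asymp d^K$ acquaintances. Men skip the women they do not know, but ranks refer to the full lists, as in [10]. Put
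$$\varepsilon=\sqrt{L/(dD)}\asymp (N/D^{K+1})^{1/(2K)} .$$

**Theorem 1.** *For every $K\ge1$ there are constants $A,C,c>0$ with the following property. Let $N\to\infty$ with $D\ge N^{1/(K+1)}(\log N)^C$. Then $\varepsilon(\log N)^A\to0$. The lists can be coupled with independent mean-one exponential variables $(E_w)_{w\in V}$ so that, outside an event of probability $e^{-c\log^2N}$, everybody marries and*
$$\big|\alpha\epsilon_h-\max_wE_w\big|\le\varepsilon(\log N)^A .\tag{2}$$
*Consequently*
$$\mathbb E\,\epsilon_h=\frac{\log N+0.5772\ldots+O(\varepsilon(\log N)^A)}{\alpha},\qquad \mathbb P(\alpha\epsilon_h-\log N\le u)\to e^{-e^{-u}} .$$
*Moreover, $\epsilon_f\log N/N\to1$ and $\alpha\epsilon_h\epsilon_f/N\to1$ in probability.*

**Theorem 2.** *Suppose that $D\ge N^{1/2}(\log N)^C$ and $\alpha\to0$, and put*
$$\beta=\sqrt{K+2}\;\frac Ld\,\frac{\log N}{\sqrt N}.$$
*For every real trigonometric polynomial $\varphi$ of mean zero on $\mathbb R^K/\mathbb Z^K$,*
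$$\frac1{\beta N}\sum_m\varphi(m/L)\,\alpha h(m)\ \Longrightarrow\ \mathcal N(0,\mathcal V),\qquad \mathcal V=\int\varphi\,(-\Delta)^{-1}\varphi .$$

Thus the energy profile is a Gaussian free field of amplitude β. On a ring it is a centred Brownian bridge of amplitude $\sqrt{3N}\log N/d$.

The proof orders the proposals so that the matching obeys a conservation law with almost no sources. Exact martingales turn this law into a discrete Poisson equation, which forces all women to be approached at the same rate. Allowing repeated proposals is the device of [3,4]. The combination of martingales, an improving bound and a Gaussian limit is modelled on the work of Jerison, Levine and Sheffield on internal aggregation [12]. The summation over scales in Lemma 3 is of the kind introduced by Young [13].

We first run the algorithm in continuous time. Attach to each pair $(m,w)$ an independent Poisson process of rate $1/D$ on $[0,\infty)$, whose points carry independent uniform marks. Let $a_{mw}$ be its first point. Man $m$ orders the women by $a_{mw}$, and woman $w$ orders the men by the marks of these first points.

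Each man has a clock $x_m$, initially zero. At any time one man is *active*, and only his clock runs, at unit speed. When $x_m$ passes a point of an acquainted pair $(m,w)$, woman $w$ *receives* that point. The first point is a proposal. Later points, called *echoes*, are ignored by the algorithm. The filtration records the points passed and the relative order of the marks that each woman has received.

The men move in rounds. A round begins by choosing a site $z$ whose woman is single and activating man $z$. After a rejection, the rejected man is active. When a single woman $w\ne z$ accepts, man $w$ becomes active. When woman $z$ accepts, the round ends. Between rounds, the men never yet activated are exactly those at the sites of single women, so this is a valid order of proposals.

Let $\mu_w$ be the man held by $w$, with $\mu_w=w$ if she is single. An acceptance exchanges the active man $m^*$ with some $\mu_w$. Hence, during a round,
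$$\sum_w\mathbf 1_{\mu_w}=1+\mathbf 1_z-\mathbf 1_{m^*},\tag{3}$$
where $\mathbf 1_z$ is the indicator function of $z$. Between rounds the sum equals 1.

Let $P_{wm}=1/D$ for acquainted pairs and $0$ otherwise. Let $Y_w$ count the points received by $w$, echoes included. Its compensator is
$$\lambda_w=(Px)_w ,$$
and the spatial mean of $\lambda$ at time $t$ is $\Lambda=t/N$. Let $\chi_{wm}=1$ if the best mark received by $w$ came from $m$, and $\chi_{wm}=0$ otherwise. Define
$$\sigma_m=\sum_w\chi_{wm}+1[Y_m=0]-1.\tag{4}$$
By (3), $\sigma$ is the sum of $\mathbf 1_z-\mathbf 1_{m^*}$ and at most one dipole for each woman who has received an echo. Both ends of that dipole are acquaintances of hers.

Put $M=(\log N)^b$, with $b$ to be fixed later, and
$$\omega(r)=M\sqrt{(1+r/d)/D},\qquad \omega_0=\omega(0),\qquad \delta=\omega(\sqrt K L)=O(M\varepsilon).$$
Taking $C$ large makes $\varepsilon$ smaller than any prescribed negative power of $\log N$. In particular we assume $M^2\varepsilon\le1$ and $\delta\le1/2$. Let $\tau$ be the first time at which one of the following happens:

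- (a) all women are engaged;
- (b) $\Lambda=\log^2N$;
- (c) some $Y_w$ reaches $n_0=\lceil\log^3N\rceil$;
- (d) $|\lambda_z-\lambda_{z'}|=\omega(|z-z'|)$ for some sites $z,z'$.

The main task is to exclude (d).

We write $X\lesssim X'$, or $X=O_*(X')$, if $|X|\le(\log N)^aX'$ at all times up to $\tau$, outside an event of probability $e^{-c\log^2N}$. The exponent $a$ depends on $K$ but **not on $b$**. Polynomially many such statements hold simultaneously.

Burkholder's inequality [14] bounds the $L^p$ norm of a martingale's maximum by $O(p)$ times that of the square root of its quadratic variation, for $p\ge2$. Taking $p=\log^2N$ gives the following rule.

**(B)** *If a martingale of finite variation starts at zero and its squared jumps sum to at most $v$, then its maximum is $O(\sqrt v\log^2N)$, outside an event of probability $e^{-\log^2N}$.*

Halving the sides of the torus repeatedly gives nested partitions into *boxes*. We stop when the sides first fall below $d$, and call the last boxes *blocks*. In each box $R$ we fix a site and let $s_R$ be the value of $\lambda$ there.

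**Lemma 1.** *We have $x_m\lesssim1$. In each block $Q$, only $O_*(1)$ women receive an echo. Hence $\sum_{m\in Q}|\sigma_m|\lesssim1$ and $\sum_w\chi_{wm}\lesssim1$.*

*Proof.* Let $X_m$ and $Y'_w$ count the true proposals made by $m$ and received by $w$. A proposal to $w$ is accepted with probability $1/(Y'_w+1)$. Therefore
$$\sum_wY'_w\,1[w\text{ holds }m]-X_m$$
is a martingale in the steps of the algorithm. Stop it when some $Y'_w$ reaches $n_0$ or $X_m$ reaches $n_1=\lceil\log^{14}N\rceil$. Each proposal of $m$ contributes at most $3n_0^2$ to its squared jumps. By (B) it stays $O(\log^{12}N)$, while its first term is at most $n_0$. So $X_m<n_1$ up to time $\tau$.

By Chernoff's bound, each man has at least $n_1$ acquaintances with $a_{mw}\le2n_1$. Thus $x_m\le2n_1$. The women of a block belong to $O(D^2)$ acquainted pairs, and each pair has two points in $[0,2n_1]$ with probability at most $(2n_1/D)^2$. A second Chernoff bound proves the claim on echoes. The rest follows from (3) and (4). ∎

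We next separate each woman's choice into a mean and a martingale. For $0\le y\le1$ put
$$\eta_w(y)=e^{y\lambda_w}(1-y)^{Y_w},\qquad \Theta_{wm}(y)=e^{y\lambda_w}Y_w(1-y)^{Y_w-1}\chi_{wm}-\eta_w(y)P_{wm}x_m .$$
The process $\eta_w(y)$ is the usual exponential martingale.

Let $G$ be the first term of $\Theta_{wm}(y)$. A new point has the best mark with probability $1/(Y_w+1)$. So a point from $m'$ changes $G$, in expectation, to $(1-y)G+\eta_w(y)1[m'=m]$. Between points, $G$ grows by $yG\,d\lambda_w$. Its drift is therefore $\eta_w(y)P_{wm}\,dx_m$, which is also the drift of the second term. Hence $\Theta_{wm}(y)$ is a martingale.

For a parameter $s\ge0$, define $\psi(s)=(1-e^{-s})/s$ and the martingales
$$W^s_{wm}=\int_0^1e^{-ys}\Theta_{wm}(y)\,dy,\qquad H^s_w=\int_0^1e^{-ys}(\eta_w(y)-1)\,dy,\qquad U^s_w=e^{-s}(\eta_w(1)-1).$$
Setting $s=\lambda_w$ gives the exact identities
$$\chi_{wm}=W^{\lambda_w}_{wm}+P_{wm}x_m\big(\psi(\lambda_w)+H_w^{\lambda_w}\big),\qquad 1[Y_w=0]=e^{-\lambda_w}+U_w^{\lambda_w}.\tag{5}$$

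We use $s\le\log^2N+1$ and stop these martingales at $\min(\tau,N(s+\frac12))$. Then $\lambda_w\le s+1$, and for every $j\ge0$
$$|\partial_s^jW^s_{wm}|\le e\,(\chi_{wm}+P_{wm}x_m),\qquad |\partial^j_sH^s_w|,\ |\partial_s^jU^s_w|\le e+1.\tag{6}$$

Call a martingale $Z_w$ *elementary* if it starts at zero, has finite variation, jumps only when $w$ receives a point, and is bounded by a fixed power of $\log N$. Examples are $H^s_w$, $U^s_w$, the sums $\sum_m\kappa_mW^s_{wm}$ with $|\kappa_m|\le1$, and their $s$-derivatives. Each woman receives at most $n_0$ points, and no two women receive a point simultaneously. So (B) gives
$$\sum_{w\in R}Z_w\lesssim|R|^{1/2}\tag{7}$$
for any fixed set $R$.

Bounds involving $s$ are applied on a grid of mesh $N^{-10}$ and extended by (6). We may thus insert any random $s\ge0$ with $|s-\Lambda|\le\delta$.

**Lemma 2.** *Let $Q$ be a block and $s=s_Q$. Let $\kappa(m)$ and $\kappa(w,m)$ be deterministic, bounded by $1/D$, and supported on $w\in Q$ and on $m$ within distance $d$ of $Q$. Let the $Z_w$ be elementary; they may be among the $s$-dependent examples above. Then*
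$$\sum_m\kappa(m)(x_m-s)\lesssim\omega_0,\qquad\qquad \sum_{w,m}Z_w\,\kappa(w,m)(x_m-s)\lesssim M.\tag{8}$$

*Proof.* Insert (5) into (4). Near $Q$ we have $\lambda_w=s+O(\omega_0)$. By (6) and Lemma 1, replacing every $\lambda_w$ by $s$ costs $O_*(\omega_0)$. By (7), $\sum_wP_{wm}H^s_w\lesssim D^{-1/2}\le\omega_0$. Since $1-e^{-s}=s\psi(s)$, we get
$$\psi(s)(x_m-s)=-\xi_m+\sigma_m+O_*(\omega_0),\qquad \xi_m=\sum_wW^s_{wm}+U^s_m .\tag{9}$$
Also $1/\psi(s)\le1+s\lesssim1$. The sum $\sum_m\kappa(m)\xi_m$ consists of $O(D)$ elementary martingales divided by $D$, so it is $O_*(D^{-1/2})$. With Lemma 1, this proves the first bound.

For the second, put $u_m=\sum_wZ_w\kappa(w,m)$ and $v_w=\sum_m\kappa(w,m)\xi_m$. Both are $O_*(D^{-1/2})$ by (7). The last two terms of (9) therefore contribute $O_*(\sqrt D\,\omega_0)=O_*(M)$. For the remaining term, at fixed $s$, the product rule gives
$$\sum_mu_m\xi_m=\sum_w\int v_{w-}\,dZ_w+\sum_m\int u_{m-}\,d\xi_m+\sum_{\rm jumps}\sum_m\Delta u_m\,\Delta\xi_m .$$
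Only $O_*(D)$ received points affect these processes. At each of them, $\sum_m|\Delta\xi_m|\lesssim1$ and $|\Delta u_m|\lesssim1/D$. The last sum is thus $O_*(1)$. The first two sums are martingales with $O_*(D)$ jumps of size $O_*(D^{-1/2})$, once we stop them where the bounds on $u$ and $v$ fail. They are $O_*(1)$ by (B). ∎

The second bound in (8) gains a factor $D^{-1/2}$ from each of its two fluctuating fields. This double cancellation is what allows $\alpha$ to be so small.

We can now derive the Poisson equation. Introduce the Markov kernel
$$J=\theta P+(1-\theta)P^2,\qquad \theta=e^{-\Lambda}/\psi(\Lambda)\in(0,1].$$
For a function $g$ on $V$, put $F_{wm}=g(m)-g(w)$ and $q=Pg-g$, and define
$$\Phi^s_w=\sum_mF_{wm}W^s_{wm}+s\,q_wH^s_w,\qquad S^s=\sum_w\Phi^s_w .$$

**Lemma 3.** *Let $d\le r\le L$, and let $g$ be deterministic and vanish outside a cube of side $r$. Suppose that $|F_{wm}|\le\gamma$ for acquainted pairs and $|q|\le\gamma d/r$. Then $S^\Lambda\lesssim\gamma r^{K/2}$ and*
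$$\psi(\Lambda)\,\langle g,(1-J)x\rangle=-S^\Lambda+O_*\!\Big(\gamma r^K\,\frac{M^2}{D}\sqrt{L/r}\Big).\tag{10}$$

*Proof.* Only $O(r^K)$ sites contribute below. The martingales $\Phi^s_w/\gamma$ and their $s$-derivatives are elementary, so the first claim is (7).

Put $\zeta(\rho)=M\sqrt{d/(\rho D)}$. For $\rho\ge d/3$,
$$\tfrac d\rho\,\omega(\rho)+\rho^{-K/2}=O(\zeta(\rho)),\qquad \omega(\rho)\zeta(\rho)=O(M^2/D).$$
Also $\delta\zeta(r)=O(M^2D^{-1}\sqrt{L/r})$. Thus errors $O_*(\gamma r^KM^2/D)$ and $O_*(\gamma r^K\delta\zeta(r))$ are both allowed.

By (4), $\langle g,\sigma\rangle=\sum_{w,m}F_{wm}\chi_{wm}$. Put
$$c_w=\sum_mP_{wm}\big(g(m)-Pg(w)\big)x_m ,$$
so that $\sum_mP_{wm}F_{wm}x_m=c_w+\lambda_wq_w$. Then (5) gives
$$\langle g,\sigma\rangle=\Sigma+\psi(\Lambda)\sum_wc_w+\langle q,1-e^{-\lambda}\rangle,\tag{11}$$
where
$$\Sigma=\sum_w\Big[\Phi_w^{\lambda_w}+c_wH_w^{\lambda_w}+c_w\big(\psi(\lambda_w)-\psi(\Lambda)\big)\Big].$$

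*The sources.* Each echo dipole contributes at most $2\gamma$ to the left side of (11), and $O_*(r^K/D)$ of them matter. The pair $z,m^*$ contributes at most the oscillation of $g$, which is $O(\gamma r/d)$. Hence $\langle g,\sigma\rangle\lesssim\gamma r^K/D$.

*The linear terms.* We have $\sum_wc_w=\langle g,(1-P^2)x\rangle$. The function $u\mapsto e^{-u}+e^{-\Lambda}u$ has derivative $O(\delta)$ on the range of $\lambda$, and $\sum_wq_w=0$. Hence
$$\langle q,1-e^{-\lambda}\rangle=e^{-\Lambda}\langle q,Px\rangle+O\big(\|q\|_1\,\delta\,\omega(r)\big),$$
with error $O(\gamma r^K\delta\zeta(r))$. The two linear terms add up to $\psi(\Lambda)\langle g,(1-J)x\rangle$. It remains to compare $\Sigma$ with $S^\Lambda$.

*Within a block.* For a box $R$, put
$$\Gamma_R(s)=\sum_{w\in R}\big[\Phi^s_w+c_w(\psi(s)-\psi(\Lambda))\big].$$
For $w$ in a block $Q$, both $c_w/(2\gamma)$ and $\lambda_w-s_Q$ have the form $\sum_m\kappa(w,m)(x_m-s_Q)$ of Lemma 2. In particular, $c_w\lesssim\gamma\omega_0$.

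Expand the terms of $\Sigma$ around $\lambda_w=s_Q$. By the second bound in (8),
$$\sum_{w\in Q}\partial_s\Phi_w^{s_Q}(\lambda_w-s_Q)\lesssim\gamma M,\qquad \sum_{w\in Q}c_wH^{s_Q}_w\lesssim\gamma M.$$
The remainders total $O_*(D\gamma\omega_0^2)=O_*(\gamma M^2)$. Summing over blocks,
$$\Sigma=\sum_Q\Gamma_Q(s_Q)+O_*(\gamma r^KM^2/D).$$

*From blocks to larger boxes.* Let $R$ have sides of order $\rho\le r$. We claim that, for $|s-\Lambda|\le\delta$,
$$\partial_s\Gamma_R(s)\lesssim\gamma\rho^K\zeta(\rho).\tag{12}$$
The martingale part is $O_*(\gamma\rho^{K/2})$ by (7). For the other part, write
$$\sum_{w\in R}c_w=\sum_m\kappa(m)(x_m-s_R),\qquad \kappa(m)=\sum_{w\in R}P_{wm}\big(g(m)-Pg(w)\big),$$
using $\sum_m\kappa(m)=0$. In the interior of $R$, $\kappa=g-P^2g=O(\gamma d/\rho)$. On the $O((\rho/d)^{K-1})$ blocks near its boundary, $|\kappa|\le2\gamma$. Apply the first bound in (8) on each block $Q$, with $|s_Q-s_R|=O(\omega(\rho))$. The result is $O_*(\gamma\rho^K(d/\rho)\omega(\rho))$, which proves (12).

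Now replace $s_R$ by the reference value of the parent box, one generation at a time. By (12), each box costs $O_*(\gamma\rho^K\zeta(\rho)\omega(\rho))=O_*(\gamma\rho^KM^2/D)$. Each of the $O(\log N)$ generations therefore costs $O_*(\gamma r^KM^2/D)$.

We end with $O(1)$ boxes of side of order $r$. Replacing $s_R$ by $\Lambda$ in them costs $O_*(\gamma r^K\delta\zeta(r))$. Finally, $\sum_R\Gamma_R(\Lambda)=S^\Lambda$. ∎

Solving (10) improves the regularity that was assumed in deriving it.

**Lemma 4.** *We have $|\lambda_z-\lambda_{z'}|\lesssim\sqrt{\ell/D}$, where $\ell=1+|z-z'|/d$.*

*Proof.* The ball of acquaintances contains a centred cube holding a fixed fraction of its sites. The Fourier transform of that cube is a product of Dirichlet kernels. Hence, for lattice momenta $p\in(-\pi,\pi]^K$,
$$|\hat P(p)|\le1-c\min(1,d|p|)^2 .$$
Also $N^{-1}\sum_p|\hat P(p)|^2=1/D$. Splitting the sum at $|p|=1/d$ gives, for $n\ge2$ and $j=1,2$,
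$$\frac1N\sum_p|\hat P(p)|^n\min(1,d|p|)^j=O\big(D^{-1}n^{-(K+j)/2}\big).$$
So $g=P^n\mathbf 1_{z_0}$ satisfies
$$|g(z)-g(z')|=O\big(\ell D^{-1}n^{-(K+1)/2}\big),\qquad |g-Pg|=O\big(D^{-1}n^{-(K+2)/2}\big).\tag{13}$$
These bounds are immediate for $n=1$.

Let $n\le n_*=(L/d)^2\log^2N$ and $r=\min(L,4d\sqrt n\log N)$. By Azuma's inequality, $g$ has mass at most $e^{-c\log^2N}$ outside the cube of side $r$ centred at $z_0$. Discard that mass and apply Lemma 3 with $\gamma=O(D^{-1}n^{-(K+1)/2}\log N)$. Up to logarithms, $r$ equals $d\sqrt n$. Writing $u_n=P^n(1-J)x$, we obtain
$$\|u_n\|_\infty\lesssim D^{-1/2}n^{-(K+2)/4}+M^2\varepsilon\,D^{-1/2}n^{-3/4}\lesssim D^{-1/2}n^{-3/4}.$$
The terms with $n>n_*$ total at most $e^{-c\log^2N}$, by the bound on $\hat P$.

The first estimate in (13) and the same tail bound give $\|P^n\mathbf 1_z-P^n\mathbf 1_{z'}\|_1\lesssim\ell n^{-1/2}$ for $n\le n_*$. Since $u_n=P^{\lfloor n/2\rfloor}u_{\lceil n/2\rceil}$, it follows that
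$$|u_n(z)-u_n(z')|\lesssim D^{-1/2}n^{-3/4}\min(1,\ell n^{-1/2}).$$
Finally,
$$\lambda-\Lambda=\sum_{i\ge0}J^i(1-J)\lambda ,$$
and the $i$-th term is a convex combination of the $u_n$ with $i+1\le n\le2i+1$. The lemma follows because $\sum_{i\ge1} i^{-3/4}\min(1,\ell i^{-1/2})=O(\sqrt\ell)$. ∎

*Proof of Theorem 1.* The logarithmic exponent in Lemma 4 does not depend on $b$. Fix $b$ larger than that exponent. Then (d) is excluded.

After $\tau$, let all clocks run for ever. Counting processes with no common jumps and with continuous, divergent compensators become independent unit Poisson processes when each is timed by its own compensator [15]. Thus $Y_w=\Pi_w(\lambda_w)$ for independent unit Poisson processes $\Pi_w$. Let $E_w$ be the first point of $\Pi_w$.

Case (c) requires some $\Pi_w(\log^2N+1)\ge n_0$. Case (b) without (a) requires some $E_w\ge\log^2N-1$. Both have probability at most $e^{-c\log^2N}$. So the algorithm ends at $\tau$, with everybody married. At that time $\lambda_w\ge E_w$ for all $w$, with equality for the last woman engaged. Hence
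$$|\Lambda-\max_wE_w|\le\delta .\tag{14}$$

We now convert clocks into ranks. The final rank $h(m)$ is the number of women, acquainted or not, with $a_{mw}\le x_m$. The running value $h_t(m)$ of this count has compensator $D^{-1}\int(N-h_t(m))\,dx_m$. By Lemma 1 and Chernoff's bound, $h_t(m)\lesssim1/\alpha$. For any deterministic bounded function $f$, it follows that
$$\sum_mf(m)\big(\alpha h(m)-x_m\big)=Z_f+O_*(N/D),\tag{15}$$
where $Z_f$ is a martingale evaluated at $\tau$. By (B), $Z_f\lesssim\sqrt D$. Since $\tau\le N\log^2N$, we also have $\mathbb EZ_f^2\le\|f\|_\infty^2D\log^2N$.

Taking $f=1$ and using (14) proves (2). The maximum of the $E_w$ has mean $\sum_{j\le N}1/j$ and a Gumbel limit. The exceptional event does not affect the mean energy at this precision, because $\epsilon_h\le N+1$.

For the women, condition on the run of the algorithm and on each woman's ordering of her proposers. Their final ranks are then independent, with means $(N+1)/(Y'_w+1)$. So $\epsilon_f$ differs from the average of these means by $O_{\mathbb P}(\sqrt N)$.

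By Lemma 1, $Y'_w=Y_w$ for all but $O_*(N/D)$ women. Put $s_\pm=\log N\pm\log\log N$. With probability tending to one, $\Pi_w(s_-)\le Y_w\le\Pi_w(s_+)$ for every $w$. Since $\mathbb E[1/(\Pi_w(s)+1)]=\psi(s)$, Chebyshev's inequality gives $\epsilon_f\log N/N\to1$. ∎

*Proof of Theorem 2.* Put $v=d^2/((K+2)L^2)$, so that $\beta=\log N/\sqrt{vN}$. For fixed $j\in\mathbb Z^K\setminus\{0\}$,
$$1-\hat P(2\pi j/L)=(1+o(1))\,v|2\pi j|^2/2 .$$
Let $f(m)=\varphi(m/L)$ and $g=v(1-P^2)^{-1}f$. Lemma 3 applies with $r=L$ and $\gamma=O(\sqrt v)$, and
$$\sum_{w,m}P_{wm}F_{wm}^2=2\langle g,(1-P)g\rangle=(1+o(1))\,vN\mathcal V.\tag{16}$$

For $C$ large, the error in (10) is $o(\sqrt{vN})$. At time $\tau$ we have $\Lambda=\log N+O_{\mathbb P}(1)$ and $\theta=O_{\mathbb P}(\log N/N)$. We may therefore replace $J$ by $P^2$, which gives
$$(1+o_{\mathbb P}(1))\frac{\langle f,x\rangle}{\beta N}=-\frac{S^\Lambda}{\sqrt{vN}}+o_{\mathbb P}(1).$$
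By (15), replacing $x$ by $\alpha h$ changes the left side by $o_{\mathbb P}(1)$. It remains to prove that $S^\Lambda/\sqrt{vN}\Rightarrow\mathcal N(0,\mathcal V)$.

We first remove the randomness of the parameter $\Lambda$. Call $w$ *exceptional* if $\Pi_w(u)\le u-\frac14\log N$ for some $u\le s_++2$. This has probability at most $N^{-c}$. Let $s\in[s_--1,s_++1]$ and $\lambda_w\le s+1$. Using $1-y\le e^{-y}$ in the definitions, we find for non-exceptional $w$ that
$$|\partial_s\Phi^s_w|=O\!\Big(\gamma\Big[\frac{Y_w+s}{n_w^2}+\frac1{n_w}+\frac1s\Big]\Big)=O\Big(\frac\gamma{\log N}\Big),\qquad n_w=Y_w+s-\lambda_w\ge \frac s2 .\tag{17}$$
For exceptional $w$, (6) gives $O(\gamma\log N)$.

Martingales belonging to different women are orthogonal. So $\partial_sS^s$, at time $\min(\tau,Ns)$, has second moment $O(\gamma^2N/\log^2N)$. With probability tending to one, the final $\Lambda$ lies in $[s_-,s_+]$. Integrating over $s$ from $\Lambda$ to $s_+$ then shows that
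$$S^\Lambda=S^{s_+}+o_{\mathbb P}(\sqrt{vN}).$$

The martingale $S^{s_+}/\sqrt{vN}$, stopped at $\min(\tau,Ns_+)$, has jumps at most $N^{-1/2}$ times a power of $\log N$. By the martingale central limit theorem [16], it suffices to show that its final quadratic variation tends to $\mathcal V$ in probability. By the product rule and (B),
$$[S^{s_+}]=\sum_w(\Phi_w^{s_+})^2-2\sum_w\int\Phi^{s_+}_{w-}\,d\Phi^{s_+}_w=\sum_w(\Phi_w^{s_+})^2+O_*(\gamma^2\sqrt N).$$

At the final time, (17) gives $\Phi_w^{s_+}=\Phi_w^{\lambda_w}+o(\gamma)$ for all but $O_{\mathbb P}(N^{1-c})$ women. By (5),
$$\Phi_w^{\lambda_w}=\sum_mF_{wm}\chi_{wm}-\frac{c_w}{Y_w+1}-q_w\lambda_w\psi(\lambda_w)=\sum_mF_{wm}\chi_{wm}+o(\gamma).$$
Hence $[S^{s_+}]=\sum_{w,m}F_{wm}^2\chi_{wm}+o_{\mathbb P}(\gamma^2N)$.

Insert (5) once more. Replace $\lambda_w$ by $\Lambda$ using (6), and then $x_m$ by $\Lambda$ using the first bound in (8). The cost is $O_*(\gamma^2N\delta)$. The remaining martingale sums are $O_*(\gamma^2\sqrt N)$ by (7). Both errors are $o(\gamma^2N)$, so
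$$[S^{s_+}]=\Lambda\psi(\Lambda)\sum_{w,m}P_{wm}F_{wm}^2+o_{\mathbb P}(vN).$$
Since $\Lambda\psi(\Lambda)\to1$, equation (16) completes the proof. ∎

In summary, the energy predicted in [10] is correct, including its constant term, even when the known fraction of the market is as small as $N^{-K/(K+1)}$ times a power of $\log N$. In the plane, about $N^{1/3}$ acquaintances suffice. The fluctuations between instances follow Gumbel's law, while geometry appears in the Gaussian variation of the energy between regions.

We have not proved that (1) fails below our range. On the ring, Theorem 2 gives an amplitude of order $\varepsilon\log N$, which extrapolates to order one at $D\approx\sqrt N\log N$. This suggests that the exponent 1/2 is optimal there. For $K\ge2$ we expect (1) to hold for still shorter ranges. Both questions remain open.
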